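\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\refl}{Refl}
\newcommand{\subs}{\subseteq}
\newcommand{\A}{\mathfrak{A}}
\numberwithin{equation}{section}

\begin{document}
\title{Oscillation, stationary reflection, and Rowbottom cardinals}
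\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square-brackets partition relations, successor of singular cardinal,
oscillation, club-guessing, stationary reflection, J\'onsson cardinal}
\subjclass{03E02}

\begin{abstract}
Suppose $\mu$ is singular and the coloring principle
$\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ fails. We prove that any fewer than
$\cf(\mu)$ stationary subsets of $\mu^+$ reflect together at an ordinal whose
cofinality is a J\'onsson cardinal, that $\mu$ is $\theta$-Rowbottom for some
$\theta<\mu$, and that the club filter on $\mu^+$ has a base of size at most
$2^\mu$. The principle therefore holds whenever $\mu$ carries a J\'onsson
algebra. It also holds for $\mu=\beth_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a singular cardinal. Eisworth~\cite{E10} showed that a failure of
simultaneous stationary reflection at $\mu^+$ yields strong colorings of
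$[\mu^+]^2$. We obtain the strongest of these colorings from a weaker hypothesis:
the stationary sets are allowed to reflect together, provided they never do so at
an ordinal whose cofinality is a J\'onsson cardinal. We also obtain it from several
hypotheses that do not mention reflection. The main tool is an oscillation lemma
that lets a coloring of pairs simulate colorings of every finite arity.

We begin with the definitions needed to state the result and to compare it with
earlier work.

\begin{notation}
We write $S^\lambda_\tau$ for $\{\delta<\lambda:\cf(\delta)=\tau\}$, and read
$S^\lambda_{>\tau}$ and similar expressions accordingly. For a set $A$, $\acc(A)$
is the set of ordinals $\delta>0$ in which $A\cap\delta$ is unbounded. A set
$S\subs\lambda$ \emph{reflects} at $\delta<\lambda$ if $\cf(\delta)>\aleph_0$ and
$S\cap\delta$ is stationary in $\delta$, and $\Tr(S)$ is the set of such $\delta$.
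The least size of a base for the club filter on $\lambda$ is denoted
$\mathfrak d(\lambda)$; it equals the dominating number of ${}^\lambda\lambda$.
\end{notation}

The relation $\lambda\rightarrow[\lambda]^2_\theta$ says that every
$c:[\lambda]^2\rightarrow\theta$ omits a color on the pairs from some set of size
$\lambda$. Shelah~\cite{Sh94} introduced the following strong form of its negation.

\begin{definition}
$\pr_1(\lambda,\lambda,\theta,\kappa)$ says that there is
$c:[\lambda]^2\rightarrow\theta$ such that for every pairwise disjoint family
$\langle t_\alpha:\alpha<\lambda\rangle$ of subsets of $\lambda$ of size less than
$\kappa$ and every $\xi<\theta$, there are $\alpha<\beta$ for which $c$ is
constantly $\xi$ on $t_\alpha\times t_\beta$.
\end{definition}

It is a long-standing problem whether $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds
for every singular $\mu$; see Rinot's survey~\cite{R23}. Write $\refl(<\!\kappa,S)$
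for the statement that any fewer than $\kappa$ stationary subsets of $S$ reflect at
a common point. The main theorem of~\cite{E10} derives
$\pr_1(\mu^+,\mu^+,\theta,\cf(\mu))$ from the failure of
$\refl(<\!\cf(\mu),S^{\mu^+}_{\geq\theta})$. When reflection fails for arbitrarily
large $\theta<\mu$ it reaches $\mu^+$ colors, although for $\cf(\mu)=\aleph_0$ the
strong form is obtained only for triples. These restrictions were later removed by
Eisworth~\cite{E12,E13,E10b} and Rinot~\cite{R12}, and the best result of this kind
has been
\begin{equation}
\label{known}
\neg\refl(<\!\cf(\mu),\mu^+)\ \Longrightarrow\ \pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu)).
\end{equation}
It says nothing about where the reflection takes place. The last question
of~\cite{E10} asks for information on the cofinalities of the reflection points,
and our answer is phrased in terms of the following classical notions.

\begin{definition}
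$\sigma\rightarrow[\alpha]^{<\omega}_{\chi,<\theta}$ says that for every
$F:[\sigma]^{<\omega}\rightarrow\chi$ there is $H\subs\sigma$ of order type $\alpha$
such that $F$ takes fewer than $\theta$ values on $[H]^{<\omega}$. A cardinal
$\sigma>\theta$ is \emph{$\theta$-Rowbottom} if
$\sigma\rightarrow[\sigma]^{<\omega}_{\chi,<\theta}$ for all $\chi<\sigma$. It is
\emph{J\'onsson} if every $F:[\sigma]^{<\omega}\rightarrow\sigma$ omits a value on
the finite subsets of some set of size $\sigma$; otherwise it \emph{carries a
J\'onsson algebra}.
\end{definition}

Note that $\sigma\rightarrow[\sigma]^{<\omega}_{\chi,<\theta}$ with
$\theta\leq\chi\leq\sigma$ implies that $\sigma$ is J\'onsson.

\begin{mainthm}
Let $\mu$ be singular, and suppose $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ fails. Then
there is $\theta<\mu$ for which the following hold.
\begin{enumerate}
\item For every $\chi<\mu$, any fewer than $\cf(\mu)$ stationary subsets of $\mu^+$
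reflect at a common point whose cofinality $\sigma$ satisfies $\sigma>\chi$ and
$\sigma\rightarrow[\sigma]^{<\omega}_{\chi,<\theta}$.
\item $\mu^+\rightarrow[\alpha]^{<\omega}_{\chi,<\theta}$ for all $\alpha<\mu^+$ and
$\chi<\mu$, and $\mu$ is $\theta$-Rowbottom.
\item $\mathfrak d(\mu^+)\leq 2^\mu$.
\end{enumerate}
\end{mainthm}

\begin{corollary}
\label{maincor}
For singular $\mu$, each of the following implies
$\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$.
\begin{enumerate}
\item[(a)] Some family of fewer than $\cf(\mu)$ stationary subsets of $\mu^+$ has no
common reflection point whose cofinality is a J\'onsson cardinal.
\item[(b)] $\mu$ carries a J\'onsson algebra.
\item[(c)] $\mu=\beth_\omega(\nu)$ for some infinite cardinal $\nu$.
\item[(d)] $2^\mu<\mathfrak d(\mu^+)$.
\end{enumerate}
\end{corollary}

Clause~(a) contains~\eqref{known}. It also covers every $\mu$ that is not a limit of
regular J\'onsson cardinals, a case treated for uncountable $\cf(\mu)$ by Eisworth and
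Shelah~\cite{ES05}. Under~(b), the classical stepping-up argument gives a J\'onsson
algebra on $\mu^+$, and Shelah~\cite{Sh03} found such an algebra on $\beth_\omega^+$.
Clauses (b) and (c) replace these algebras by strong colorings of pairs. Since
$\mathfrak d(\mu^+)>\mu^+$, clause~(d) weakens the hypothesis $2^\mu=\mu^+$ of
Erd\H{o}s, Hajnal, and Rado~\cite{EHR}. We do not settle the problem in {\sf ZFC};
Section~\ref{conclusions} describes what is left.

\medskip
\noindent{\sf Sketch of argument}

\medskip
\noindent Let $\lambda=\mu^+$, and assume $\lambda\rightarrow[\lambda]^2_\theta$ for a
suitable $\theta<\mu$.
\begin{enumerate}
\item By oscillation we find elementary submodels that omit a fixed ordinal below
$\theta$ and yet accumulate to every point of an arbitrarily long initial segment of
a fixed club.
\item Almost every ordinal, in the sense of a club-guessing ideal, belongs to such a
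model. Projecting this ideal gives an ideal $J$ such that every stationary set
reflects $J$-almost everywhere.
\item After the club is thinned, the models meet any prescribed $\chi<\mu$ in fewer
than $\theta$ points. This gives parts (1) and (2) of the Main Theorem.
\end{enumerate}

\medskip

Section~2 carries out the first step, Sections~3 and~4 the second, and Section~5 the
third. Section~6 proves part~(3) by a separate argument, and Section~7 assembles the
pieces.

Several ingredients come from earlier work. The interleaving in Section~2 is the
oscillation method of Todor\v{c}evi\'c~\cite{T07}. The closest precedent for turning
colorings of finite sets into colorings of pairs at $\mu^+$ is~\cite{ES05}, which
treats uncountable cofinality and colorings of the regular cardinals below $\mu$.
The ideal of Section~3 is a variant of Shelah's club-guessing ideals~\cite{Sh94}, and
the passage from it to reflection is taken from~\cite{E10}. Shelah~\cite{Sh03} showed
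that a J\'onsson $\mu^+$ imposes partition properties on regular cardinals below
$\mu$, and Section~5 is in the spirit of that work. Lemma~\ref{decode} is the usual
way of deriving freeness from a better scale, as in~\cite{CFM}.

\section{Hulls and oscillation}

Throughout, $\mu$ is singular, $\kappa=\cf(\mu)$, $\lambda=\mu^+$, and
$\langle\mu_i:i<\kappa\rangle$ is an increasing sequence of regular cardinals above
$\kappa$ with supremum $\mu$. For each $\beta<\lambda$ fix sets $P_i(\beta)$,
$i<\kappa$, such that
\begin{itemize}
\item $P_i(\beta)$ is a closed subset of $\beta+1$ that contains $0$ and $\beta$,
\item $|P_i(\beta)|\leq\mu_i$, and
\item the sets $P_i(\beta)$ increase with $i$, and their union is $\beta+1$.
\end{itemize}
For instance, fix a map from $\mu$ onto $\beta+1$, add $0$ and $\beta$ to the image of
$\mu_i$, and take the closure.

Let $\Upsilon$ be a sufficiently large regular cardinal. Let $\A$ be the structure
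$\langle H(\Upsilon),\in,<_\Upsilon\rangle$, where $<_\Upsilon$ is a well-ordering,
expanded by constants for $\mu$ and the two families just fixed. We write $\Sk(B)$ for
the Skolem hull of $B$ in $\A$. The letter $x$ always denotes an element of
$H(\Upsilon)$, and we combine finitely many parameters into one by forming a tuple.

We use the following results.

\begin{fact}
\label{facts}
\begin{enumerate}
\item {\rm(Rinot~\cite[Theorem~1]{R12})} For $\theta\leq\lambda$,
$\lambda\nrightarrow[\lambda]^2_\theta$ is equivalent to
$\pr_1(\lambda,\lambda,\theta,\kappa)$.
\item {\rm(Eisworth~\cite{E13})} If $\lambda\nrightarrow[\lambda]^2_\theta$ for
arbitrarily large $\theta<\mu$, then $\lambda\nrightarrow[\lambda]^2_\lambda$.
\item {\rm(Eisworth~\cite{E13})} There is
$D:[\lambda]^2\rightarrow[\lambda]^2\times\kappa$ such that for every unbounded
$A\subs\lambda$ there is a stationary $S\subs\lambda$ with
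$[S]^2\times\kappa\subs D``[A]^2$.
\item {\rm(Todor\v{c}evi\'c~\cite{T87})} If $\theta$ is the successor of a regular
cardinal, then $\theta\nrightarrow[\theta]^2_\theta$.
\end{enumerate}
\end{fact}

Until the end of Section~6 we work under the following assumption:
\begin{equation}
\tag{$*$}
\text{$\theta$ is the successor of a regular cardinal, $\kappa<\theta<\mu$, and
$\lambda\rightarrow[\lambda]^2_\theta$.}
\end{equation}

\begin{lemma}
\label{pairhull}
For every $x$ there are an unbounded $X\subs\lambda$ and $\xi^*<\theta$ such that
$\xi^*\notin\Sk(\{x,\alpha,\beta\}\cup\kappa)$ for all $\alpha,\beta\in X$.
\end{lemma}

\begin{proof}
Let $\langle t_\iota:\iota<\kappa\rangle$ list the two-place Skolem terms with
parameters from $\{x\}\cup\kappa$. If $D(\alpha',\beta')=(\{\alpha,\beta\},\iota)$ with
$\alpha<\beta$, let $c(\alpha',\beta')$ be $t_\iota(\alpha,\beta)$ when this is an
ordinal below $\theta$, and $0$ otherwise. By $(*)$, $c$ omits some $\xi^*<\theta$ on
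the pairs from an unbounded set $A$. Let $X$ be the stationary set that
Fact~\ref{facts}(3) provides for $A$. Then $t_\iota(\alpha,\beta)\neq\xi^*$ for all
$\iota<\kappa$ and $\alpha<\beta$ in $X$, as required.
\end{proof}

We want to replace these hulls of pairs by much larger models. A \emph{gap} of
$P_i(\beta)$ is an open interval $(\eta,\gamma)$ whose endpoints are consecutive
elements of $P_i(\beta)$, and $\gamma$ is its \emph{top}. Since $P_i(\beta)$ is
closed, each element of $\beta\setminus P_i(\beta)$ lies in a gap.

\begin{definition}
Let $E\subs\lambda$ be club and $\beta<\lambda$.
\begin{enumerate}
\item $\Top(\beta,E)$ is the set of tops of those gaps of the sets $P_i(\beta)$,
$i<\kappa$, that contain $\mu$ points of $E$.
\item $N_x(\beta,E)=\Sk(\{x,\beta\}\cup\kappa\cup\Top(\beta,E))$.
\item $E'$ is the club of all nonzero $\delta<\lambda$ such that
$\otp(E\cap(\eta,\delta))>\mu\cdot\mu$ for every $\eta<\delta$.
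\end{enumerate}
\end{definition}

Shrinking $E$ can only shrink $N_x(\beta,E)$. The next lemma says that this model
accumulates to every point of $E'\cap\beta$, and is contained in any model that
contains its parameters and accumulates to every point of $E\cap\beta$.

\begin{lemma}
\label{dense}
\begin{enumerate}
\item $E'\cap(\beta+1)\subs\acc(N_x(\beta,E))$.
\item If $M\prec\A$, $\{x,\beta\}\cup\kappa\subs M$, and $E\cap\beta\subs\acc(M)$, then
$N_x(\beta,E)\subs M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta\leq\beta$ be in $E'$, and let $\eta<\delta$. Choose $\eta'<\delta$ with
$\otp(E\cap(\eta,\eta'))\geq\mu\cdot\mu$, and choose $i$ with $\eta'\in P_i(\beta)$.
The interval $(\eta,\eta')$ includes $\mu$ pairwise disjoint intervals, each
containing $\mu$ points of $E$. One of them misses $P_i(\beta)$, and so lies inside a
gap. The top of that gap is an element of $\Top(\beta,E)$ in $(\eta,\eta']$.

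(2) Suppose the gap $(\eta,\gamma)$ of $P_i(\beta)$ meets $E$. Then it contains a limit
point of $M$, and hence some $\zeta\in M$. So
$\gamma=\min(P_i(\beta)\setminus\zeta)\in M$.
\end{proof}

The following theorem is the central step. Its proof does not use $(*)$.

\begin{theorem}
\label{osc}
For every $x$ and every unbounded $X\subs\lambda$ there is a club $E\subs\lambda$ with
the following property. If $\beta\in X$ and $\xi\in N_x(\beta,E)\cap\mu$, then
$\xi\in\Sk(\{x,\alpha^*,\beta^*\}\cup\kappa)$ for some $\alpha^*<\beta^*$ in $X$.
\end{theorem}

\begin{proof}
A \emph{task} is a quadruple $d=(i,k,t,\xi)$, where $i<\kappa$, $1\leq k<\omega$,
$\xi<\mu$, and $t$ is a $(k+1)$-place Skolem term with parameters from
$\{x\}\cup\kappa$. There are $\mu$ tasks. A \emph{solution} of $d$ is a sequence
$\langle\eta_1,\gamma_1,\dots,\eta_k,\gamma_k,\eta_{k+1}\rangle$ such that
\begin{itemize}
\item $\eta_{k+1}\in X$,
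\item $(\eta_1,\gamma_1),\dots,(\eta_k,\gamma_k)$ are distinct gaps of
$P_i(\eta_{k+1})$, listed in increasing order, and
\item $t(\gamma_1,\dots,\gamma_k,\eta_{k+1})=\xi$.
\end{itemize}
In a solution we have $\eta_l<\gamma_l\leq\eta_{l+1}$ for $1\leq l\leq k$.

By downward recursion on $l$, we define when a sequence
$s=\langle\eta_1,\gamma_1,\dots,\eta_l\rangle$ of ordinals below $\lambda$ is
\emph{rich} for $d$. If $l=k+1$, then $s$ is rich when it is a solution. If
$1\leq l\leq k$, then $s$ is rich when the set
\[
\{\gamma<\lambda:\ s^\frown\langle\gamma,\eta\rangle\text{ is rich for some }\eta\}
\]
is unbounded in $\lambda$. When this set is bounded, let $b_d(s)<\lambda$ be a bound
for it. Every rich sequence extends to a solution. Let $E$ be the club of limit
ordinals below $\lambda$ that are closed under all of the functions $b_d$.

\begin{claim}
\label{c1}
If $\langle\eta_1,\gamma_1,\dots,\eta_{k+1}\rangle$ is a solution of $d$ and every
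$(\eta_l,\gamma_l)$ meets $E$, then $\langle\eta_1\rangle$ is rich for $d$.
\end{claim}

\begin{proof}
We show by downward induction that each
$s_l=\langle\eta_1,\gamma_1,\dots,\eta_l\rangle$ is rich. This is given for $l=k+1$.
Suppose $s_{l+1}$ is rich and $s_l$ is not, so that $\gamma_l\leq b_d(s_l)$. Take
$\epsilon\in E\cap(\eta_l,\gamma_l)$. All entries of $s_l$ are below $\epsilon$, so
$b_d(s_l)<\epsilon<\gamma_l$, a contradiction.
\end{proof}

\begin{claim}
\label{c2}
If $\langle\eta_1\rangle$ is rich for $d=(i,k,t,\xi)$, then there are
$\alpha^*<\beta^*$ in $X$ with $\xi\in\Sk(\{x,\alpha^*,\beta^*\}\cup\kappa)$.
\end{claim}

\begin{proof}
We build two solutions
\[
\langle\eta_1,\bar\gamma_1,\bar\eta_2,\dots,\bar\gamma_k,\bar\eta_{k+1}\rangle
\quad\text{and}\quad
\langle\eta_1,\gamma_1,\eta_2,\dots,\gamma_k,\eta_{k+1}\rangle
\]
by extending them alternately, keeping both rich. At step $l$, extend the first by
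$\langle\bar\gamma_l,\bar\eta_{l+1}\rangle$ with $\bar\gamma_l>\eta_l$. Then extend the
second by $\langle\gamma_l,\eta_{l+1}\rangle$ with $\gamma_l>\bar\eta_{l+1}$. Thus
\begin{equation}
\label{interleave}
\eta_l<\bar\gamma_l\leq\bar\eta_{l+1}<\gamma_l\leq\eta_{l+1}\qquad(1\leq l\leq k).
\end{equation}
Put $\alpha^*=\bar\eta_{k+1}$ and $\beta^*=\eta_{k+1}$. Then $\alpha^*<\beta^*$, and both
are in $X$.

By~\eqref{interleave}, $\bar\eta_{l+1}$ lies in the gap $(\eta_l,\gamma_l)$ of
$P_i(\beta^*)$. For $l\geq2$, $\eta_l$ lies in the gap $(\bar\eta_l,\bar\gamma_l)$ of
$P_i(\alpha^*)$. Hence
\begin{align*}
\gamma_l&=\min(P_i(\beta^*)\setminus\bar\eta_{l+1}),\\
\eta_l&=\max(P_i(\beta^*)\cap\bar\eta_{l+1}),\\
\bar\eta_l&=\max(P_i(\alpha^*)\cap\eta_l)\qquad(l\geq2).
\end{align*}
Starting from $\bar\eta_{k+1}=\alpha^*$, these equations define
$\gamma_k,\dots,\gamma_1$ in turn from $\alpha^*$, $\beta^*$, and $i$. So
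$\xi=t(\gamma_1,\dots,\gamma_k,\beta^*)$ is in the required hull.
\end{proof}

Now let $\beta\in X$ and $\xi\in N_x(\beta,E)\cap\mu$. Then $\xi$ is definable from $x$,
$\beta$, finitely many elements of $\kappa$, and some
$\zeta_1,\dots,\zeta_m\in\Top(\beta,E)$. If $m=0$, pair $\beta$ with any other element
of $X$. Otherwise, let $\zeta_r$ be the top of a gap $G_r$ of $P_{i_r}(\beta)$ that
contains $\mu$ points of $E$, and let $i=\max\{i_1,\dots,i_m\}$. Since
$|P_i(\beta)|<\mu$, we can choose
$\epsilon_r\in(E\cap G_r)\setminus P_i(\beta)$.

Let $(\eta_1,\gamma_1),\dots,(\eta_k,\gamma_k)$ list in increasing order the gaps of
$P_i(\beta)$ that contain some $\epsilon_r$. If $\epsilon_r\in(\eta_l,\gamma_l)$, then
$\epsilon_r<\gamma_l\leq\zeta_r$, because $\zeta_r\in P_i(\beta)$. Therefore
\[
\zeta_r=\min(P_{i_r}(\beta)\setminus\gamma_l).
\]
It follows that $\xi=t(\gamma_1,\dots,\gamma_k,\beta)$ for some Skolem term $t$ with
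parameters from $\{x\}\cup\kappa$. Then
$\langle\eta_1,\gamma_1,\dots,\eta_k,\gamma_k,\beta\rangle$ is a solution of
$(i,k,t,\xi)$ in which every gap meets $E$. Claims~\ref{c1} and~\ref{c2} finish the
proof.
\end{proof}

\begin{corollary}
\label{local}
For every $x$ there are $\xi^*<\theta$ and a club $E\subs\lambda$ such that for every
$\beta<\lambda$ there is $M\prec\A$ satisfying
\[
\{x\}\cup\kappa\subs M,\qquad \xi^*\notin M,\qquad \beta<\sup(M\cap\lambda),\qquad
E\cap\beta\subs\acc(M).
\]
\end{corollary}

\begin{proof}
Take $X$ and $\xi^*$ from Lemma~\ref{pairhull}, take $E_0$ from Theorem~\ref{osc}, and
put $E=E_0'$. Given $\beta$, let $M=N_x(\beta',E_0)$ for some $\beta'\in X$ above
$\beta$. Then $\xi^*\notin M$ by Theorem~\ref{osc}, and $E\cap\beta\subs\acc(M)$ by
Lemma~\ref{dense}(1).
\end{proof}

\section{A club-guessing ideal}

The models of Corollary~\ref{local} accumulate to the points of $E$, but they need not
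contain those points. In this section we find an ideal such that almost every ordinal
belongs to one of the models. We need only a weak form of the club-guessing theorems
of~\cite{Sh94} and~\cite{E10}, and it has a short proof that works for every $\kappa$.

\begin{lemma}
\label{guess}
There are sets $Q_i(\delta)\subs\delta+1$, for $\delta<\lambda$ and $i<\kappa$, such
that $|Q_i(\delta)|\leq\mu_i$ and such that for every club $E\subs\lambda$ there is
$\delta<\lambda$ with
\[
Q_i(\delta)\cap E\cap S^\lambda_{>\mu_i}\neq\emptyset\quad\text{for all }i<\kappa.
\]
\end{lemma}

\begin{proof}
Suppose not. For each nonzero $\gamma<\lambda$ fix a cofinal set $e_\gamma\subs\gamma$
of size $\cf(\gamma)$, with $e_{\gamma+1}=\{\gamma\}$. We choose clubs $C_\zeta$ for
$\zeta<\kappa^+$ by recursion. Given $\langle C_{\zeta'}:\zeta'<\zeta\rangle$, let
$Q^\zeta_i(\delta)$ be the smallest set $Q$ containing $\delta$ such that for every
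nonzero $\gamma\in Q$,
\begin{itemize}
\item $e_\gamma\subs Q$ if $\cf(\gamma)\leq\mu_i$, and
\item $\sup(C_{\zeta'}\cap\gamma)\in Q$ for all $\zeta'<\zeta$.
\end{itemize}
These sets have size at most $\mu_i$, and they increase with $\zeta$. Let $C_\zeta$ be
a club witnessing that they do not satisfy the lemma.

Put $C=\bigcap_{\zeta<\kappa^+}C_\zeta$, and fix $\delta<\lambda$ with
$|C\cap\delta|=\mu$. As $\kappa^+\leq\mu_i$, for each $i$ we can pick
$\epsilon_i\in C\cap\delta$ outside $\bigcup_{\zeta<\kappa^+}Q_i^\zeta(\delta)$. Let
\[
\gamma^\zeta_i=\min(Q_i^\zeta(\delta)\setminus\epsilon_i).
\]
Then $\gamma_i^\zeta>\epsilon_i$. Moreover $\cf(\gamma_i^\zeta)>\mu_i$, since otherwise
$e_{\gamma_i^\zeta}$ would contribute an element of $Q_i^\zeta(\delta)$ in
$[\epsilon_i,\gamma_i^\zeta)$.

For each $i$ the ordinals $\gamma^\zeta_i$ are non-increasing in $\zeta$, and hence
eventually constant. So there is $\zeta<\kappa^+$ with
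$\gamma_i^{\zeta+1}=\gamma_i^\zeta$ for all $i<\kappa$. The ordinal
$\sup(C_\zeta\cap\gamma_i^\zeta)$ is at least $\epsilon_i$ and belongs to
$Q_i^{\zeta+1}(\delta)$, so it equals $\gamma_i^\zeta$. Thus
$\gamma_i^\zeta\in C_\zeta$ for every $i$, contrary to the choice of $C_\zeta$.
\end{proof}

Fix sets $Q_i(\delta)$ as in the lemma.

\begin{definition}
A set $A\subs\lambda$ belongs to $I$ if there is a club $E\subs\lambda$ such that for
every $\delta<\lambda$,
\[
A\cap E\cap Q_i(\delta)\cap S^\lambda_{>\mu_i}=\emptyset
\quad\text{for all sufficiently large }i<\kappa.
\]
\end{definition}

For regular $\tau$, an ideal is \emph{$\tau$-indecomposable} if it is closed under
increasing unions of length $\tau$. It is \emph{weakly $\theta$-saturated} if its
underlying set cannot be partitioned into $\theta$ positive sets. A property holds
\emph{almost everywhere} if the set where it fails is in the ideal.

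\begin{proposition}
\label{ideal}
$I$ is a proper $\kappa$-complete ideal containing the non-stationary subsets of
$\lambda$. It is $\tau$-indecomposable for every regular $\tau$ with
$\kappa<\tau<\mu$.
\end{proposition}

\begin{proof}
Lemma~\ref{guess} shows that $\lambda\notin I$, and non-stationary sets clearly belong
to $I$. Given fewer than $\lambda$ members of $I$, we may intersect their witnessing
clubs and use one club for all of them. For fixed $\delta$, each member then has a
threshold below $\kappa$ past which the displayed intersection is empty.

Fewer than $\kappa$ thresholds have a common bound, which gives $\kappa$-completeness.
In an increasing sequence of regular length $\tau>\kappa$, one threshold works for
cofinally many members, and so it works for the union.
\end{proof}

\begin{lemma}
\label{capture}
For every $x$ there are $\xi^*<\theta$ and a club $E\subs\lambda$ such that for
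$I$-almost all $\gamma<\lambda$ there is $M\prec\A$ with
\begin{equation}
\label{captured}
\{x,\gamma\}\cup\kappa\subs M,\qquad\xi^*\notin M,\qquad E\cap\gamma\subs\acc(M).
\end{equation}
\end{lemma}

\begin{proof}
Apply Corollary~\ref{local} to the parameter consisting of $x$ and the family of the
sets $Q_i(\delta)$. This gives $\xi^*$ and $E$. We show that $E$ witnesses that the set
of exceptional $\gamma$ belongs to $I$.

Given $\delta<\lambda$, take $M$ as in the corollary for $\beta=\delta+1$, and choose
$\beta'\in M\cap\lambda$ above $\delta$. Let $i$ be large enough that
$\delta\in P_i(\beta')$. The set
\[
y=\bigcup\{Q_i(\delta'):\delta'\in P_i(\beta')\}
\]
belongs to $M$, has size at most $\mu_i$, and includes $Q_i(\delta)$.

Suppose $\gamma\in Q_i(\delta)\cap E$ and $\cf(\gamma)>\mu_i$. Then $y\cap\gamma$ is
bounded in $\gamma$, while $M\cap\gamma$ is unbounded in $\gamma$. Choose
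$\eta\in M\cap\gamma$ above $\sup(y\cap\gamma)$. Then
$\gamma=\min(y\setminus\eta)\in M$, so $M$ satisfies~\eqref{captured} and $\gamma$ is
not exceptional.
\end{proof}

\begin{corollary}
\label{wsat}
$I$ is weakly $\theta$-saturated.
\end{corollary}

\begin{proof}
Given $h:\lambda\rightarrow\theta$, apply Lemma~\ref{capture} with $x=h$. Whenever $M$
satisfies~\eqref{captured} we have $h(\gamma)\in M$, and so $h(\gamma)\neq\xi^*$. Thus
$h^{-1}\{\xi^*\}\in I$.
\end{proof}

\section{Least functions and reflection}

By Proposition~\ref{ideal} and Corollary~\ref{wsat}, the following result applies to
our ideal. Its first two clauses are due to Shelah.

\begin{fact}[{\cite[Proposition~3.2 and Theorem~2]{E10}}]
\label{least}
Let $I$ be a proper ideal on $\lambda$ that contains the bounded sets and is both weakly
$\theta$-saturated and $\theta$-indecomposable, where $\theta<\lambda$ is regular. Then
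there is $f^*:\lambda\rightarrow\lambda$ with the following properties.
\begin{enumerate}
\item For each $\beta<\lambda$, $f^*>\beta$ almost everywhere.
\item If $g<f^*$ almost everywhere, then there is $\beta<\lambda$ such that $g<\beta$
almost everywhere.
\item If $\tau\geq\theta$ is regular, $I$ is $\tau$-indecomposable, and
$S\subs S^\lambda_\tau$ is stationary, then $S$ reflects at $f^*(\gamma)$ for almost
all $\gamma$.
\end{enumerate}
\end{fact}

Fix such an $f^*$, and define
\[
J=\{B\subs\lambda:(f^*)^{-1}[B]\in I\}.
\]
The ideal $J$ inherits from $I$ the properties of being proper, $\kappa$-complete, and
$\tau$-indecomposable for all regular $\tau$ with $\kappa<\tau<\mu$.

\begin{lemma}
\label{Jlemma}
The ideal $J$ contains the non-stationary sets, and Lemma~\ref{capture} holds with $J$
in place of $I$.
\end{lemma}

\begin{proof}
Let $C$ be club. Put $g(\gamma)=\sup(C\cap f^*(\gamma))$ if $f^*(\gamma)\notin C$, and
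$g(\gamma)=0$ otherwise. Then $g<f^*$ almost everywhere, so there is $\beta\in C$ with
$g<\beta$ almost everywhere. If $g(\gamma)<\beta<f^*(\gamma)$, then
$f^*(\gamma)\in C$. Hence $\lambda\setminus C\in J$.

Next, the function that equals $\gamma$ when $\gamma<f^*(\gamma)$, and $0$ otherwise,
is below $f^*$ almost everywhere. It is therefore bounded almost everywhere. Since $I$
contains the bounded sets, $f^*(\gamma)\leq\gamma$ for $I$-almost all $\gamma$.

Now apply Lemma~\ref{capture} to $\langle x,f^*\rangle$. If $f^*(\gamma)\leq\gamma$ and
$M$ satisfies~\eqref{captured} for $\gamma$, then $f^*(\gamma)\in M$, and $M$
satisfies~\eqref{captured} for $f^*(\gamma)$ as well.
\end{proof}

Fact~\ref{least} does not cover stationary sets of ordinals of small cofinality. The
next lemma handles them. It can be deduced from~\cite{E12}, but Corollary~\ref{local}
gives a direct proof.

\begin{lemma}
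\label{small}
If $S\subs\lambda$ is stationary, then so is $\Tr(S)\cap S^\lambda_{\geq\theta}$.
\end{lemma}

\begin{proof}
Suppose not. After intersecting $S$ with a club, we may assume that $S$ reflects at no
ordinal of cofinality at least $\theta$. Let $h:S\rightarrow\theta$ take each value on a
stationary set. Apply Corollary~\ref{local} to $x=\langle S,h,\theta\rangle$ to get
$\xi^*$ and $E$. Choose $\beta<\lambda$ so large that $h$ maps $S\cap E\cap\beta$ onto
$\theta$, and take the corresponding model $M$.

We claim that for every $\delta\in S\cap E\cap\beta$, some element of $M\cap\theta$ is
at least $h(\delta)$. This is clear if $\delta\in M$. Otherwise let $\delta'$ be the
least ordinal of $M$ above $\delta$. It is a limit ordinal below $\lambda$. Every club
of $\delta'$ that belongs to $M$ is unbounded in $\sup(M\cap\delta')=\delta$, and so
contains $\delta$. Since $\delta\in S$, no such club is disjoint from $S$, and it
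follows that $\cf(\delta')<\theta$. Take a club $e\in M$ of $\delta'$ with
$|e|<\theta$. Then $\sup h[e\cap S]$ is an element of $M\cap\theta$, and it is at least
$h(\delta)$.

Thus $M\cap\theta$ is unbounded in $\theta$. By Fact~\ref{facts}(4), $M$ contains a
witness to $\theta\nrightarrow[\theta]^2_\theta$. Applying it to the pairs from
$M\cap\theta$ gives $\theta\subs M$, contradicting $\xi^*\notin M$.
\end{proof}

\begin{theorem}
\label{reflect}
Every stationary subset of $\lambda$ reflects at $J$-almost all $\delta<\lambda$.
Consequently, for each $\chi<\mu$ we have $\cf(\delta)>\chi$ for $J$-almost all
$\delta$.
\end{theorem}

\begin{proof}
Let $S$ be stationary. By Lemma~\ref{small} there is a regular $\tau$ with
$\theta\leq\tau<\mu$ such that $T=\Tr(S)\cap S^\lambda_\tau$ is stationary. By
Fact~\ref{least}(3), $T$ reflects $J$-almost everywhere, and $S$ reflects wherever $T$
does. For the last assertion, take $S=S^\lambda_\tau$ with $\tau\geq\chi$ regular. This
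set reflects only at ordinals of cofinality greater than $\tau$.
\end{proof}

\section{Reducing the number of colors}

So far our models omit a single ordinal below $\theta$. We now find models whose
intersection with a prescribed $\chi<\mu$ has size less than $\theta$. The idea is to
thin the club $E$ until the set $N_x(\delta,E)\cap\chi$ stops changing. That set is then
both an element and a subset of one of the models from Lemma~\ref{Jlemma}, and this
forces it to be small.

\begin{theorem}
\label{rowbottom}
For every $x$ and every cardinal $\chi<\mu$, for $J$-almost all $\delta<\lambda$ there
is $N\prec\A$ such that
\[
x,\delta\in N,\qquad\otp(N\cap\delta)=\delta,\qquad|N\cap\chi|<\theta.
\]
\end{theorem}

\begin{proof}
We may assume $\chi\geq\theta$. Let $B$ be the set of $\delta$ for which there is no such
$N$, and suppose $B\notin J$. For $\delta<\lambda$ and a club $E$, put
\[
K(\delta,E)=N_x(\delta,E)\cap\chi.
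\]

\begin{claim}
\label{c3}
There is a club $E_*$ such that for every club $E\subs E_*$, the set
$\{\delta\in B:K(\delta,E)=K(\delta,E_*)\}$ is not in $J$.
\end{claim}

\begin{proof}
Otherwise, taking intersections at limit stages, we obtain a decreasing sequence of
clubs $\langle E_\zeta:\zeta<\chi^+\rangle$ such that for every $\zeta$,
\[
\{\delta\in B:K(\delta,E_{\zeta+1})=K(\delta,E_\zeta)\}\in J.
\]
For fixed $\delta$, the sets $K(\delta,E_\zeta)$ form a decreasing sequence of subsets
of $\chi$ of length $\chi^+$. This sequence is constant from some
$\zeta(\delta)<\chi^+$ on. The sets $\{\delta\in B:\zeta(\delta)\leq\zeta\}$ belong to
$J$, increase with $\zeta$, and have union $B$. This contradicts the
$\chi^+$-indecomposability of $J$.
\end{proof}

The function $\delta\mapsto K(\delta,E_*)$ is an element of $H(\Upsilon)$. Apply
Lemma~\ref{Jlemma} to the pair consisting of $x$ and this function, and obtain $\xi^*$
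and $E$. We may shrink $E$ so that $E\subs E_*$. By Claim~\ref{c3} and
Lemma~\ref{Jlemma}, there are $\delta\in B$ and $M\prec\A$ such that
\begin{itemize}
\item $K(\delta,E)=K(\delta,E_*)$,
\item $\delta$ is a limit ordinal and $\otp((E_*)'\cap\delta)=\delta$,
\item $\{x,\delta,K(\delta,E_*)\}\cup\kappa\subs M$, and
\item $\xi^*\notin M$ and $E\cap\delta\subs\acc(M)$.
\end{itemize}

Write $K=K(\delta,E_*)$. By Lemma~\ref{dense}(2) we have $N_x(\delta,E)\subs M$, and so
$K=K(\delta,E)\subs M$. Also $K\in M$. Hence $\otp(K\cap\zeta)\in M$ for every
$\zeta\in K$; that is, $\otp(K)\subs M$. Since $\xi^*\notin M$, we conclude that
$\otp(K)\leq\xi^*<\theta$.

Let $N=N_x(\delta,E_*)$. Then $|N\cap\chi|=|K|<\theta$. By Lemma~\ref{dense}(1), $N$ has
an element between any two consecutive points of $(E_*)'\cap\delta$, so
$\otp(N\cap\delta)=\delta$. This contradicts $\delta\in B$.
\end{proof}

\begin{lemma}
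\label{sizes}
Suppose $N\prec\A$, $\delta\in N$ is a limit ordinal with $\mu\leq\delta<\lambda$, and
$\otp(N\cap\delta)=\delta$. Then $|N\cap\mu|=\mu$ and $|N\cap\cf(\delta)|=\cf(\delta)$.
\end{lemma}

\begin{proof}
A bijection from $\delta$ to $\mu$ that belongs to $N$ maps $N\cap\delta$ into
$N\cap\mu$. This gives the first equality. For the second, let $e\in N$ be an
increasing cofinal map from $\cf(\delta)$ to $\delta$. For each $\eta\in N\cap\delta$,
the least $\zeta$ with $e(\zeta)\geq\eta$ is in $N$. As $N\cap\delta$ is unbounded in
$\delta$, these $\zeta$ are unbounded in the regular cardinal $\cf(\delta)$.
\end{proof}

\section{Better scales and the club filter}

This section depends on the preceding ones only through Lemma~\ref{pairhull}. For
functions with domain $\kappa$, we write $f<^*g$ if $f(i)<g(i)$ for all sufficiently
large $i$. A \emph{scale} consists of an increasing sequence
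$\langle\sigma_i:i<\kappa\rangle$ of regular cardinals above $\kappa$ with supremum
$\mu$, together with a $<^*$-increasing and cofinal sequence
$\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod_{i<\kappa}\sigma_i$. The scale is
\emph{better} if every $\beta<\lambda$ of cofinality greater than $\kappa$ has a club
$c\subs\beta$ such that
\begin{equation}
\label{better}
(\forall\gamma\in c)(\exists i<\kappa)(\forall\gamma'\in c\cap\gamma)
(\forall j\in[i,\kappa))\ \big[f_{\gamma'}(j)<f_\gamma(j)\big].
\end{equation}
If $\beta$ is a limit ordinal of cofinality at most $\kappa$, then every club of $\beta$
of order type $\cf(\beta)$ satisfies~\eqref{better} automatically.

\begin{fact}
\begin{enumerate}
\item {\rm(Todor\v{c}evi\'c; see also~\cite{E10b,R12})} If $\pp(\mu)=\mu^+$, then
$\lambda\nrightarrow[\lambda]^2_\lambda$.
\item {\rm(Shelah~\cite[Chapter~II]{Sh94}; see also~\cite{EH})} If $\pp(\mu)>\mu^+$,
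then there is a better scale.
\end{enumerate}
\end{fact}

Under $(*)$ we may therefore fix a better scale. Given a club $C\subs\lambda$ and
$\delta\in C$, let $\delta^\dagger$ be the next element of $C$, and let $R_\delta(i)$ be
the open interval $(f_\delta(i),f_{\delta^\dagger}(i))$, which may be empty. The next
lemma says that $\delta$ can be recovered from a point of $R_\delta(i)$, for large $i$,
with the help of any larger element of $C$.

\begin{lemma}
\label{decode}
Let $C\subs\lambda$ be club. For each $\beta\in C$ there is
$\varphi_\beta:\kappa\times\mu\rightarrow\lambda$ such that for every
$\delta\in C\cap\beta$ and all sufficiently large $i<\kappa$, we have
$\varphi_\beta(i,p)=\delta$ for all $p\in R_\delta(i)$.
\end{lemma}

\begin{proof}
We use induction on $\beta\in C$. There is nothing to prove for $\beta=\min(C)$.

Suppose $\beta=\gamma^\dagger$. Let $\varphi_\beta(i,p)$ be $\gamma$ if
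$p\in R_\gamma(i)$, and $\varphi_\gamma(i,p)$ otherwise. This works because for
$\delta\in C\cap\gamma$, the intervals $R_\delta(i)$ and $R_\gamma(i)$ are disjoint for
all large $i$.

Suppose $\beta\in\acc(C)$. Choose a club $c\subs C\cap\beta$ of $\beta$ that
satisfies~\eqref{better} and contains $\min(C)$. Let
$\varphi_\beta(i,p)=\varphi_\gamma(i,p)$, where $\gamma$ is the least element of $c$
with $p<f_\gamma(i)$. If there is no such $\gamma$, let $\varphi_\beta(i,p)=0$.

Given $\delta\in C\cap\beta$, let $\gamma_0\leq\delta<\gamma_1$ be consecutive elements
of $c$, so that $\delta^\dagger\leq\gamma_1$. By~\eqref{better}, for all large $i$ we
have
\[
f_\gamma(i)\leq f_{\gamma_0}(i)\leq f_\delta(i)\ \text{ for all }
\gamma\in c\cap(\gamma_0+1),\qquad\text{and}\qquad
f_{\delta^\dagger}(i)\leq f_{\gamma_1}(i).
\]
For such $i$ and $p\in R_\delta(i)$ we get
$\varphi_\beta(i,p)=\varphi_{\gamma_1}(i,p)$, and the induction hypothesis applies.
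\end{proof}

\begin{theorem}
\label{dominating}
$\mathfrak d(\lambda)\leq 2^\mu$.
\end{theorem}

\begin{proof}
Suppose $\mathfrak d(\lambda)>2^\mu$. Let $\mathcal D$ be the set of sequences
$\bar D=\langle D_i:i<\kappa\rangle$ in which each $D_i$ is club in $\sigma_i$. Then
$|\mathcal D|\leq2^\mu$. For $\bar D\in\mathcal D$, let $C_{\bar D}$ be the club of
limit ordinals $\epsilon<\lambda$ such that for every $\alpha<\epsilon$ there is
$\alpha'<\epsilon$ with
\[
\langle\min(D_i\setminus(f_\alpha(i)+1)):i<\kappa\rangle<^*f_{\alpha'}.
\]
The sets $C_{\bar D}\setminus\eta$, for $\bar D\in\mathcal D$ and $\eta<\lambda$, are too
few to form a base for the club filter. So there is a club $C$ such that
$C_{\bar D}\setminus C$ is unbounded for every $\bar D$. Form the intervals
$R_\delta(i)$ from this $C$, and put
\[
G(\bar D)=\{\delta\in C:D_i\cap R_\delta(i)\neq\emptyset
\text{ for all sufficiently large }i<\kappa\}.
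\]

Each $G(\bar D)$ is unbounded in $\lambda$. Indeed, if
$\epsilon\in C_{\bar D}\setminus C$ is above $\min(C)$ and
$\delta=\max(C\cap\epsilon)$, then $\delta<\epsilon<\delta^\dagger$, and the definition
of $C_{\bar D}$ gives $\delta\in G(\bar D)$.

Next, given $\bar D^\zeta\in\mathcal D$ for $\zeta<\mu$, let $D_i$ be the intersection
of $\sigma_i$ with the sets $D_i^\zeta$ for $\zeta<\sup_{j<i}\sigma_j$. This is an
intersection of fewer than $\sigma_i$ clubs, so $\bar D\in\mathcal D$. Furthermore
$G(\bar D)\subs G(\bar D^\zeta)$ for every $\zeta<\mu$.

Thus the sets $G(\bar D)$ and the final segments of $\lambda$ generate a proper
$\lambda$-complete filter. Since $\lambda$ is a successor cardinal, Ulam's theorem
splits $\lambda$ into $\lambda$ sets that are positive for this filter. In particular,
there is $h:\lambda\rightarrow\theta$ that maps every $G(\bar D)$ onto $\theta$.

Let $x$ consist of the scale, $C$, $h$, and the sequence
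$\langle\varphi_\beta:\beta\in C\rangle$ from Lemma~\ref{decode}. Take $X$ and $\xi^*$
from Lemma~\ref{pairhull}. Since $\{f_\alpha:\alpha\in X\}$ is cofinal in the product,
the set $A_i=\{f_\alpha(i):\alpha\in X\}$ is unbounded in $\sigma_i$ for all large $i$.
Let $D_i=\acc(A_i)\cap\sigma_i$ for these $i$, and $D_i=\sigma_i$ for the others.

Choose $\delta\in G(\bar D)$ with $h(\delta)=\xi^*$. Choose $\beta\in X$ above $\delta$,
and let $\beta'=\min(C\setminus\beta)$. For all large $i$, the open interval
$R_\delta(i)$ contains a limit point of $A_i$, and hence contains $f_\alpha(i)$ for some
$\alpha\in X$. Taking $i$ large enough for Lemma~\ref{decode} as well, we get
\[
\xi^*=h\big(\varphi_{\beta'}(i,f_\alpha(i))\big)\in\Sk(\{x,\alpha,\beta\}\cup\kappa).
\]
This contradicts the choice of $X$ and $\xi^*$.
\end{proof}

\section{Conclusions}
\label{conclusions}

We now drop the standing assumption $(*)$ and prove the results stated in the
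introduction.

\begin{proof}[Proof of the Main Theorem]
Suppose $\pr_1(\lambda,\lambda,\lambda,\kappa)$ fails. By parts (1) and (2) of
Fact~\ref{facts}, $\lambda\rightarrow[\lambda]^2_\theta$ holds for all sufficiently
large $\theta<\mu$. So we can fix $\theta$ satisfying $(*)$, and all the results of
Sections 2--6 apply. Let $\chi<\mu$.

For (1), let $\Sigma$ be the set of regular $\sigma<\mu$ for which
$\sigma\rightarrow[\sigma]^{<\omega}_{\chi,<\theta}$ fails, and choose a counterexample
$F_\sigma$ for each $\sigma\in\Sigma$. Suppose we are given fewer than $\kappa$
stationary subsets of $\lambda$. By Theorem~\ref{reflect} and the $\kappa$-completeness
of $J$, $J$-almost every $\delta$ is a common reflection point for them and satisfies
$\delta\geq\mu$ and $\cf(\delta)>\chi$.

Choose such a $\delta$ for which Theorem~\ref{rowbottom} supplies a model $N$ with
$x=\langle F_\sigma:\sigma\in\Sigma\rangle$. Let $\sigma=\cf(\delta)$. By
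Lemma~\ref{sizes}, $N\cap\sigma$ has size $\sigma$. If $\sigma$ were in $\Sigma$, then
$F_\sigma$ would belong to $N$, and it would map $[N\cap\sigma]^{<\omega}$ into
$N\cap\chi$, a set of size less than $\theta$. This is impossible, so
$\sigma\notin\Sigma$.

For (2), let $F:[\lambda]^{<\omega}\rightarrow\chi$ and $\alpha<\lambda$. Apply
Theorem~\ref{rowbottom} with $x=F$, and choose a limit ordinal
$\delta\geq\max\{\alpha,\mu\}$ with a corresponding model $N$. Then $F$ takes fewer than
$\theta$ values on $[N\cap\delta]^{<\omega}$, and $N\cap\delta$ has order type
$\delta\geq\alpha$. The same argument applies to $F:[\mu]^{<\omega}\rightarrow\chi$,
using the set $N\cap\mu$, which has size $\mu$ by Lemma~\ref{sizes}.

Part (3) is Theorem~\ref{dominating}.
\end{proof}

The proof shows that the Main Theorem holds for any $\theta$ such that $\theta$ is the
successor of a regular cardinal, $\cf(\mu)<\theta<\mu$, and
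$\pr_1(\mu^+,\mu^+,\theta,\cf(\mu))$ fails. For example, if $\cf(\mu)=\aleph_0$ and
$\mu^+\rightarrow[\mu^+]^2_{\aleph_1}$, then $\mu$ is $\aleph_1$-Rowbottom, that is, a
Rowbottom cardinal in the usual sense.

\begin{proof}[Proof of Corollary~\ref{maincor}]
Suppose the coloring principle fails, and fix $\theta$ as above. Clauses (a), (b), and
(d) contradict parts (1), (2), and (3) of the Main Theorem, respectively, with
$\chi=\theta$ in the first two cases.

Suppose (c) holds. Replacing $\nu$ by some $\beth_m(\nu)$, we may assume
$\nu\geq\theta$. Write $\nu_n=\beth_n(\nu)$. Apply Theorems~\ref{reflect}
and~\ref{rowbottom} with $x=\nu$ and $\chi=\nu_1$, and use Lemma~\ref{sizes}. We obtain
$N\prec\A$ and a regular cardinal $\sigma$ such that
\[
\nu\in N,\qquad\nu_0<\sigma<\mu,\qquad|N\cap\sigma|=\sigma,\qquad|N\cap\nu_1|\leq\nu_0.
\]
The model $N$ contains a bijection between $\nu_{n+2}$ and $\mathcal P(\nu_{n+1})$, and
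distinct subsets of $\nu_{n+1}$ that belong to $N$ differ at a point of $N$. Hence
$|N\cap\nu_{n+2}|\leq2^{|N\cap\nu_{n+1}|}$. By induction, $|N\cap\nu_{n+1}|\leq\nu_n$
for all $n$. Choosing $n$ with $\nu_n<\sigma\leq\nu_{n+1}$, we get
$\sigma=|N\cap\sigma|\leq\nu_n$, a contradiction.
\end{proof}

Two natural statements remain beyond these arguments. The first is the coloring theorem
with no hypothesis at all.

\begin{question}
Does {\sf ZFC} prove $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ for every singular $\mu$?
\end{question}

A counterexample would have to satisfy all three parts of the Main Theorem, and we have
not derived a contradiction from them. Claim~\ref{c3} shows where the method stops. It
stabilizes the intersections of our models with each fixed $\chi<\mu$, but stabilizing
their intersections with $\mu$ in the same way would require intersecting $\mu^+$ clubs.

The second statement would give the weakest possible hypothesis, since the coloring
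itself yields a J\'onsson algebra on $\mu^+$.

\begin{question}
Suppose $\mu$ is singular and $\mu^+$ carries a J\'onsson algebra. Must
$\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ hold?
\end{question}

A positive answer would follow if part~(2) of the Main Theorem held for $\alpha=\mu^+$.
We have proved it for every smaller $\alpha$. The models of Corollary~\ref{local} all
omit the same ordinal, but we do not know how to choose them so that they form a
directed system.

\begin{thebibliography}{99}

\bibitem{CFM}
J.~Cummings, M.~Foreman, and M.~Magidor, \emph{Squares, scales and stationary
reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{E10}
T.~Eisworth, \emph{Club-guessing, stationary reflection, and coloring theorems}, Ann.
Pure Appl. Logic \textbf{161} (2010), 1216--1243; arXiv:0905.3754.

\bibitem{EH}
T.~Eisworth, \emph{Successors of singular cardinals}, Handbook of Set Theory, Springer,
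2010, 1229--1350.

\bibitem{E10b}
T.~Eisworth, \emph{A coloring theorem for successors of singular cardinals},
arXiv:1001.0194.

\bibitem{E12}
T.~Eisworth, \emph{Simultaneous reflection and impossible ideals}, J. Symbolic Logic
\textbf{77} (2012), 1325--1338.

\bibitem{E13}
T.~Eisworth, \emph{Getting more colors I}, J. Symbolic Logic \textbf{78} (2013), 1--16;
arXiv:0912.5366.

\bibitem{ES05}
T.~Eisworth and S.~Shelah, \emph{Successors of singular cardinals and coloring theorems
I}, Arch. Math. Logic \textbf{44} (2005), 597--618.

\bibitem{EHR}
P.~Erd\H{o}s, A.~Hajnal, and R.~Rado, \emph{Partition relations for cardinal numbers},
Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{R12}
A.~Rinot, \emph{Transforming rectangles into squares, with applications to strong
colorings}, Adv. Math. \textbf{231} (2012), 1085--1099; arXiv:1103.2838.

\bibitem{R23}
A.~Rinot, \emph{May the successor of a singular cardinal be J\'onsson?},
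arXiv:2312.08253.

\bibitem{Sh94}
S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press,
1994.

\bibitem{Sh03}
S.~Shelah, \emph{More Jonsson algebras}, Arch. Math. Logic \textbf{42} (2003), 1--44.

\bibitem{T87}
S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math.
\textbf{159} (1987), 261--294.

\bibitem{T07}
S.~Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics}, Progress in
Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
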